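\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\tv}[1]{\|#1\|_{\rm tv}}
\newcommand{\sampler}{\texttt{Sampler}}
\newcommand{\switch}{\texttt{Switch}}
\newcommand{\CA}{\textbf{B.1}}
\newcommand{\CB}{\textbf{B.2}}

\begin{document}

\title{Sampling symmetric Gibbs distributions on sparse random\\ graphs and hypergraphs: a short proof}
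\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Efthymiou proved that a symmetric Gibbs distribution on the random $k$-uniform hypergraph of expected degree $d$ can be sampled in time $O((n\log n)^2)$, to within total variation distance $n^{-\delta/(55\log(dk))}$. The hypotheses are that the broadcasting probabilities contract with slack $\delta$, that the model is contiguous to its teacher-student version, and that the weights obey a tail bound.

We give a short, self-contained proof of this theorem by simplifying the algorithm. Before inserting a hyperedge, we gather it and a nearby cycle, if there is one, into a block. We resample the block and repair the rest of the configuration by a single cluster flip. The analysis consists of one reversibility identity and one first-moment count. It replaces $55$ by $5$, gives running time $O(n^2)$, and does not need the tail bound.

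\medskip
\noindent{\bf Key words:} spin system, random hypergraph, approximate sampling, cluster flip, planted model.

\noindent{\bf AMS subject classifications:} Primary 68W20, 68W25; Secondary 05C80, 82B44.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Random constraint satisfaction problems, such as colouring a sparse random graph, are a common testing ground for computer science and statistical physics. The cavity method studies them by asking how the Gibbs distribution responds to one more constraint. Efthymiou \cite{E12} based a sampler for colourings on the same question: start from the empty graph, insert the edges one at a time, and repair the configuration after each insertion. In \cite{E} he extended this scheme to a general class of \emph{symmetric} Gibbs distributions, which includes antiferromagnetic Potts models, NAE-$k$-SAT and diluted spin glasses.

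The analysis in \cite{E} is long, largely for two reasons. First, short cycles need special rules, both when a hyperedge is inserted and during a repair. Second, the vertices of the new hyperedge are repaired one after another, which calls for estimates on their joint marginal. We remove both difficulties by a small change to the algorithm.

\subsection{General results}
We consider the random $k$-uniform hypergraph $G$ with $n$ vertices and $m=dn/k$ hyperedges. Each hyperedge carries a weight function, possibly random, and the Gibbs distribution $\mu$ is proportional to the product of the weights. It is symmetric if the weights are unaffected by renaming the spins.

We use two conditions from \cite{E}. Condition \CA\ says that changing the spin at one vertex of an isolated hyperedge changes the law of the other spins by at most $\frac{1-\delta}{d(k-1)}$, on average over the weight function. Condition \CB\ is a quantitative form of contiguity with the teacher-student model. Precise definitions are in Sections~\ref{sec:model} and~\ref{sec:conditions}, and the algorithm \sampler\ is in Section~\ref{sec:algorithm}.

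\begin{theorem}\label{thm:accuracy}
Let $\delta\in(0,1]$, $k\ge2$, $d\ge 1/(k-1)$ and $m=dn/k$. Suppose that the Gibbs distribution $\mu$ on $G$ is symmetric and satisfies \CA\ with slack $\delta$, and \CB. With probability $1-o(1)$ over $G$ and its weight functions, the law $\bar\mu$ of the output of \sampler\ satisfies
\[
\tv{\bar\mu-\mu}\le n^{-\frac{\delta}{5\log(dk)}} .
\]
\end{theorem}

\begin{theorem}\label{thm:time}
On every input with $n$ vertices and $m=dn/k$ hyperedges, \sampler\ runs in time $O(n^2)$.
\end{theorem}

Both theorems are proved in Section~\ref{sec:performance}. They give the guarantees of \cite[Theorems~1.1 and~1.2]{E} for the whole range of parameters stated there, with a smaller error and a smaller running time. The third hypothesis of \cite{E}, a tail bound on the least positive weight, is not needed. Our statements concern the modified algorithm, and we make no claim about the procedure \texttt{RSampler} of \cite{E} itself. The proof uses no result from \cite{E}, and no outside result beyond elementary inequalities.

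\subsection*{Related work}
The closest work is \cite{E}, and the overall strategy is taken from it. This includes the insertion scheme, the probabilities with which a disagreement spreads, exact resampling on a short cycle, the use of detailed balance, and the counting of disagreement paths in the teacher-student model. What we add is the choice of the block, the simultaneous repair at all of its vertices, and the shorter analysis that these allow. Earlier insertion samplers appear in \cite{E12,E16,BGG}.

Several other ingredients are classical. The repair is a cluster flip in the manner of Wolff \cite{Wolff}, which we describe with the auxiliary variables of Edwards and Sokal \cite{ES}. Comparing a process with its reversal is familiar from the work of Crooks \cite{Crooks}. The transfer of estimates from a planted model goes back to Achlioptas and Coja-Oghlan \cite{AC}.

For particular models, recent work goes well beyond \CA\ and achieves error $n^{-\omega(1)}$. Galanis and Zhang \cite{GZa} sample colourings of $G(n,d/n)$ with $q\ge d/\log d$ colours for large $d$, using weighted edge insertions, and they outline an extension to NAE-$k$-SAT. Spin systems on random regular graphs are treated in \cite{GZb,GSZ}. These results rest on non-reconstruction and partition function estimates, and they do not cover the general class of hypergraph models in Theorem~\ref{thm:accuracy}.

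\subsection*{Notation}
The spin set $\cA$ has $q\ge2$ elements. The parameters $q,k,d,\delta$ are fixed, implicit constants may depend on them, and $n$ is large. Logarithms are natural and $x_+=\max\{x,0\}$. For a distribution $\nu$ on configurations and a function $h(G,\sigma)$, we write $\nu(h)=\sum_\sigma\nu(\sigma)h(G,\sigma)$. An arithmetic operation or a uniform draw from an interval takes unit time.

\section{Applications}

The examples in \cite[Section~2]{E} are the antiferromagnetic Ising and Potts models, including colourings, NAE-$k$-SAT, and the $k$-spin model for even $k$. They are obtained there by checking the hypotheses of the general theorem, so Theorems~\ref{thm:accuracy} and~\ref{thm:time} apply to them in the same ranges. For the Potts model at inverse temperature $\beta<0$, NAE-$k$-SAT and the $k$-spin model, the quantity bounded in \CA\ is, respectively,
\[
\frac{1-e^{\beta}}{q^{k-1}-1+e^{\beta}},\qquad \frac1{2^{k-1}-1},\qquad \E|\tanh(\beta J)|\quad\text{with }J\sim\mathcal N(0,1).
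\]
Checking \CB\ for these models is a separate matter. It is done in \cite{E} with the help of \cite{CEJKK,CKM}, and we do not revisit it.

\section{The algorithm at a high level}

Suppose that we hold a sample for the first $i-1$ hyperedges and wish to insert the next one, $a_i$. We search for a cycle within logarithmic distance of $a_i$. If there is none, the \emph{block} is $a_i$ alone. Otherwise it consists of $a_i$, the cycle and a path joining them. We draw fresh spins on the block from its own Gibbs distribution.

Each vertex of the block has now exchanged an old spin for a new one. This exchange spreads outwards: whenever a neighbouring hyperedge objects to it, we perform the same exchange on that whole hyperedge, which by symmetry restores its weight. If the growing cluster ever closes a cycle, we give up.

\subsection{Plan of the analysis}
A successful repair is undone by the same procedure. Hence the error of one step is at most the probability that it fails plus the probability that its reversal fails (Section~\ref{sec:balance}). Since any nearby cycle is already in the block, a failure requires logarithmically many objecting hyperedges, followed by one that closes a cycle. In the teacher-student model, \CA\ makes each objection cost a factor $1-\delta$, and closing a cycle costs about $1/n$ (Section~\ref{sec:propagation}). Condition \CB\ transfers this bound to the Gibbs distribution, and we sum over the $m$ steps.

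\section{Factor graphs and Gibbs distributions}\label{sec:model}

We call vertices \emph{variables} and hyperedges \emph{factors}. A factor graph $G$ has a set $V$ of $n$ variables and factors $a_1,\dots,a_m$. A factor $f$ has $k$ \emph{slots}, which hold a tuple $\partial f\in V^k$, and a weight function $\psi_f:\cA^k\to[0,\infty)$. We abbreviate $\psi_f(\sigma(\partial f))$ to $\psi_f(\sigma)$. For a set $F$ of factors, $V(F)$ is the set of their variables and $w_F(\sigma)=\prod_{f\in F}\psi_f(\sigma)$. Put
\[
G_i=\{a_1,\dots,a_i\},\qquad Z_i=\sum_{\sigma\in\cA^V}w_{G_i}(\sigma),\qquad \mu_i(\sigma)=w_{G_i}(\sigma)/Z_i,\qquad \mu=\mu_m .
\]

\subsection{The random factor graph}
The factors are independent. Each has a uniformly random tuple and an independent weight function drawn from a fixed distribution $\cP$. We call this the \emph{null} law of a factor. The tuple may be drawn from all of $V^k$ or from the tuples with distinct entries, and the proof covers both conventions. In the second case one may also condition on having no repeated hyperedge, since that event has probability bounded away from zero. As in \cite{E}, the numbering of the factors is part of the random instance.

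\subsubsection*{Symmetry}
The symmetry assumptions of \cite{E} are the following, after all weights are divided by a common constant.
\begin{description}
\item[SYM-1] Every weight function $\psi$ satisfies $\psi(t\eta_1,\dots,t\eta_k)=\psi(\eta_1,\dots,\eta_k)$ for every transposition $t$ of $\cA$.
\item[SYM-2] Every $\psi$ satisfies $\sum_{\eta:\,\eta_s=b}\psi(\eta)=q^{k-1}$ for every slot $s$ and spin $b$. Moreover, $\cP$ is invariant under permutations of the slots.
\end{description}
In particular $\psi\le q^k$.

\subsubsection*{Disagreement rate}
The \emph{broadcasting probabilities} of $\psi$ are the distributions $\beta^b=q^{1-k}\psi(b,\cdot)$ on $\cA^{k-1}$, for $b\in\cA$. The disagreement rate is
\[
\cR=\E_{\psi\sim\cP}\max_{b,b'\in\cA}\tv{\beta^b-\beta^{b'}} .
\]
For $\eta\in\cA^k$, let $\eta^{s,t}$ be $\eta$ with the entry $\eta_s$ replaced by $t\eta_s$. Since $\tv{\nu-\nu'}=\sum(\nu-\nu')_+$, SYM-2 gives, for every slot $s$, spin $b$ and transposition $t$,
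\begin{equation}\label{eq:averages}
q^{1-k}\sum_{\eta:\,\eta_s=b}\E\,\psi(\eta)=1,\qquad\quad
q^{1-k}\sum_{\eta:\,\eta_s=b}\E\big(\psi(\eta)-\psi(\eta^{s,t})\big)_+\le\cR .
\end{equation}

\subsubsection*{Teacher-student model}
Let $\phi(\sigma)=\E\,\psi_f(\sigma)$ for a null factor $f$. For $0\le j\le m$, define a law $\PP_j$ on pairs $(G,\sigma)$, with expectation $\E_j$, as follows. The configuration $\sigma$ is uniform on $\cA^V$, and given $\sigma$ the factors are independent. The first $j$ factors are \emph{planted}, meaning that they have density $\psi_f(\sigma)/\phi(\sigma)$ with respect to the null law. The others are null. (If $\phi(\sigma)=0$, let all factors be null.) Under $\PP_j$, the pair $(G_j,\sigma)$ is the teacher-student model with $j$ factors. The symbols $\PP$ and $\E$ without a subscript refer to the null model.

\section{The conditions}\label{sec:conditions}

For $\omega=\omega(n)$, let $\cC_j(\omega)$ be the event $Z_j\ge e^{-\omega}\,\E Z_j$. These are the first two conditions of \cite[Section~5]{E}.
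\begin{description}
\item[B.1] $\cR\le\dfrac{1-\delta}{d(k-1)}$.
\item[B.2] Whenever $\omega\to\infty$, the events $\cC_1(\omega),\dots,\cC_m(\omega)$ hold simultaneously with probability $1-o(1)$. Moreover, for $0\le j<m$ and every event $S$,
\[
\PP[(G_j,\sigma)\in S\mid\cC_j(\omega)]\le\omega\,\PP_j[(G_j,\sigma)\in S],
\]
where $\sigma$ is drawn from $\mu_j$ on the left-hand side.
\end{description}
We use \CB\ only through the next lemma, which also covers the index $j=m$.

\begin{lemma}\label{lem:transfer}
Assume \CB. There is an event $\cC$ with $\PP[\cC]=1-o(1)$, on which $Z_m>0$, such that for all $0\le j\le m$ and all measurable $h(G,\sigma)\ge0$,
\[
\E[\Ind_{\cC}\,\mu_j(h)]\le(\log n)^2\,\E_{\min\{j,m-1\}}[h].
\]
\end{lemma}

\begin{proof}
Take $\omega=\log\log n$. Let $\cC$ be the event that all the $\cC_j(\omega)$ hold and that $Z_{m-1}\le\omega\,\E Z_{m-1}$. By \CB\ and Markov's inequality, $\PP[\cC]=1-o(1)$.

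Let $j<m$. In both models the factors after $a_j$ are null and independent of $(G_j,\sigma)$. So \CB\ gives $\E[\Ind_\cC\,\mu_j(h)]\le\omega\,\E_j[h]$.

For $j=m$, note that $\E Z_j=\sum_\sigma\phi(\sigma)^j$. The average of $\phi$ over $\cA^V$ is at least the probability that a tuple has distinct entries, and so is at least $1/2$. Chebyshev's sum inequality then gives $\E Z_m\ge\frac12\E Z_{m-1}>0$. Hence on $\cC$ we have $Z_m>0$ and $Z_{m-1}\le2\omega e^{\omega}Z_m$, so that $\mu_m\le2q^k\omega e^\omega\mu_{m-1}$ pointwise. Now apply the case $j=m-1$, and use $2q^k\omega^2e^\omega\le(\log n)^2$.
\end{proof}

\section{The sampling algorithm}\label{sec:algorithm}

\subsection{Chains and lassos}
A \emph{chain} is a list $f_1,\dots,f_N$ of distinct factors, each with a designated \emph{entry} slot. The entry slot of $f_1$ is its first slot. For $r\ge2$, the variable in the entry slot of $f_r$, called its entry variable, must belong to an earlier factor.

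A factor of the chain is \emph{fresh} if its $k$ variables are distinct and only its entry variable may occur in an earlier factor. We then say that it \emph{introduces} the other $k-1$ variables. A factor that is not fresh is \emph{closing}. Thus a chain has a closing factor exactly when its variable-factor incidence multigraph has a cycle. There is a \emph{jump} at $r\ge2$ if the entry variable of $f_r$ does not occupy a non-entry slot of $f_{r-1}$.

A \emph{path} is a run of fresh factors with no jump after its first member. A \emph{lasso} on a chain $F$ is an extension of $F$ by two paths, possibly empty, and then one closing factor. It has at most three more jumps than $F$.

\begin{lemma}\label{lem:prune}
Suppose that a chain $F$ is extended by some fresh factors and then by a closing factor $f$. Then some of these fresh factors, with the same entry slots, form together with $f$ a lasso on $F$.
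\end{lemma}

\begin{proof}
Let $y$ be the entry variable of $f$. If another slot of $f$ holds a variable of an earlier factor, call that variable $z$. Otherwise $f$ has a repeated variable, and we put $z=y$.

Starting from $y$, pass to the factor that introduced it, then to the entry variable of that factor, and so on until $V(F)$ is reached. Read backwards, this is the first path. Do the same from $z$, stopping at $V(F)$ or at a variable introduced by the first path. This is the second path. Each retained factor precedes all other retained factors that contain a variable it introduced, so it is still fresh. The factor $f$ is still closing.
\end{proof}

\subsection{The block}
Set
\[
L=\left\lfloor\frac{\log n}{4\log(dk)}\right\rfloor .
\]
Since $dk>1$, we have $L=\Theta(\log n)$. Call two factors adjacent if they share a variable. List the factors of $G_i$ within distance $L$ of $a_i$ in breadth-first order, each entered at the variable through which it was found. This list is a chain starting with $a_i$.

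If $a_i$ is closing, or if the list has no closing factor, let $H_i=(a_i)$. Otherwise, cut the list after its first closing factor, and let $H_i$ be the lasso on $(a_i)$ given by Lemma~\ref{lem:prune}. We call $H_i$ the \emph{block}. It has two properties.
\begin{description}
\item[H1] $H_i$ is a chain starting with $a_i$. It has at most $2L+2$ factors and at most three jumps, and only its last factor can be closing.
\item[H2] If $H_i$ has no closing factor, then $H_i=(a_i)$, and every chain in $G_i$ that starts with $a_i$ and has a closing factor has at least $L+2$ factors.
\end{description}
For H1, the distance from $a_i$ increases along each of the two paths, so each has at most $L$ factors. For H2, the ball of radius $L$ around $a_i$ has no cycle, and it contains every chain from $a_i$ with at most $L+1$ factors.

\subsection{The process \switch}
The process receives $G_i$, the block $H=H_i$, a configuration $\sigma$ with $w_{G_i\setminus H}(\sigma)>0$, and a target $\tau\in\cA^{V(H)}$. It gives each factor $f\in G_i\setminus H$ a \emph{threshold} $u_f=U_f\,\psi_f(\sigma)$, where the $U_f$ are independent and uniform on $(0,1]$.

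Let $t$ be a transposition or the identity. A factor $f$ with entry slot $s$ is \emph{$t$-critical} if
\[
\psi_f\big(\sigma(\partial f)^{s,t}\big)<u_f .
\]
No factor is critical for the identity. A factor $f\notin F$ \emph{touches} a chain $F$ if it has a variable in $V(F)$. If such a factor would be fresh when appended to $F$, then exactly one of its slots lies in $V(F)$, and we take that slot as its entry.

\begin{algorithm}[ht]
\caption{$\switch(G_i,H,\sigma,\tau)$}
\begin{algorithmic}[1]
\State draw the thresholds and set $F\gets H$
\State for each $x\in V(H)$, let $t_x$ exchange $\sigma(x)$ with $\tau(x)$ and fix all other spins
\Loop
\If{some factor of $G_i$ touches $F$ and would be closing if appended}
\State \Return \texttt{Fail}
\EndIf
\If{some factor $f$ of $G_i$ touches $F$, at a variable $y$, and is $t_y$-critical}
\State append $f$ to $F$, and set $t_z\gets t_y$ for each variable $z$ that $f$ introduces
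\Else
\State \Return $\sigma'$, where $\sigma'(y)=t_y\sigma(y)$ on $V(F)$ and $\sigma'=\sigma$ elsewhere
\EndIf
\EndLoop
\end{algorithmic}
\end{algorithm}

If several factors are eligible to be appended, we take the one that has touched $F$ the longest, breaking ties by a fixed rule. A successful run returns a configuration that equals $\tau$ on $V(H)$. As we shall see in the proof of Lemma~\ref{lem:balance}, this configuration has positive weight on $G_i\setminus H$.

\subsection{The algorithm \sampler}
Let $\mu_{H_i}$ be the distribution on $\cA^{V(H_i)}$ proportional to $w_{H_i}$. If this weight vanishes identically, or if a call to \switch\ fails, the algorithm below aborts and returns a fixed configuration.

\begin{algorithm}[ht]
\caption{$\sampler(G)$}
\begin{algorithmic}[1]
\State draw $\sigma_0$ uniformly from $\cA^V$
\For{$i=1,\dots,m$}
\State compute $H_i$ and draw $\tau$ from $\mu_{H_i}$
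\State $\sigma_i\gets\switch(G_i,H_i,\sigma_{i-1},\tau)$
\EndFor
\State \Return $\sigma_m$
\end{algorithmic}
\end{algorithm}

\section{Performance of \sampler\ and proofs of the theorems}\label{sec:performance}

Given $G$, $\sigma$ and the thresholds, a \emph{witness} for step $i$ is a lasso on $H_i$ in $G_i$ with the following property: for each of its two paths there is a transposition $t$ such that all factors of that path are $t$-critical. Let $p_i(G,\sigma)$ be the probability, over the thresholds, that a witness exists.

If \switch\ fails, then it has extended $H_i$ by fresh critical factors and found a closing one. The permutation $t_y$ is inherited along a path, so Lemma~\ref{lem:prune} yields a witness. Therefore
\begin{equation}\label{eq:fail}
\Pr[\switch(G_i,H_i,\sigma,\tau)\text{ fails}]\le p_i(G,\sigma)\qquad\text{for every target }\tau .
\end{equation}

\begin{proposition}\label{prop:accuracy}
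For every factor graph $G$ with symmetric weights and $Z_m>0$,
\[
\tv{\bar\mu-\mu}\le\sum_{i=1}^m\big(\mu_{i-1}(p_i)+\mu_i(p_i)\big).
\]
\end{proposition}

\begin{proposition}\label{prop:witness}
Assume \CA. There is an event $\cG$, depending only on $G$, with $\PP[\cG]=1-o(1)$ and
\[
\E_j[\Ind_\cG\,p_i]=O\big(L^{17}e^{-\delta L}/n\big)\qquad\text{uniformly for }1\le i\le m,\ \ i-1\le j\le m .
\]
\end{proposition}

These propositions are proved in Sections~\ref{sec:balance} and~\ref{sec:propagation}, respectively.

\begin{proof}[Proof of Theorem~\ref{thm:accuracy}]
Apply Lemma~\ref{lem:transfer} to $h=\Ind_\cG\,p_i$ with $j\in\{i-1,i\}$. In both cases $\min\{j,m-1\}\ge i-1$, so the two propositions give
\[
\E\big[\Ind_{\cC\cap\cG}\,\tv{\bar\mu-\mu}\big]\le2m(\log n)^2\cdot O\big(L^{17}e^{-\delta L}/n\big)=O\Big((\log n)^{19}\,n^{-\frac{\delta}{4\log(dk)}}\Big).
\]
Since $\PP[\cC\cap\cG]=1-o(1)$, Markov's inequality completes the proof.
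\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
We show that each of the $m$ steps takes time $O(n)$. Breadth-first search finds $H_i$ in this time. By H1, the block without its last factor has no cycle. For each of the at most $q^k$ assignments to the variables of the last factor, dynamic programming on this tree computes the total weight of its extensions. We choose an assignment with probability proportional to that weight and sample the other spins along the tree. This draws from $\mu_{H_i}$ in time $O(|H_i|)$.

In \switch, we scan the factors of a variable once, when it joins $V(F)$, and keep the critical ones in a queue. Each factor is examined at most $k$ times, at constant cost each time.
\end{proof}

\section{Detailed balance -- Proof of Proposition~\ref{prop:accuracy}}\label{sec:balance}

Fix $i$, and write $H=H_i$ and $w=w_{G_i\setminus H}$. Let $Q(\sigma,\sigma')$ be the probability that \switch, started from $\sigma$ with target $\sigma'|_{V(H)}$, returns $\sigma'$. Put $Q(\sigma,\sigma')=0$ if $w(\sigma)=0$.

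\begin{lemma}\label{lem:balance}
For all $\sigma,\sigma'\in\cA^V$ we have $w(\sigma)Q(\sigma,\sigma')=w(\sigma')Q(\sigma',\sigma)$.
\end{lemma}

\begin{proof}
The threshold vector $u$ is uniform on the box $\prod_{f\in G_i\setminus H}(0,\psi_f(\sigma)]$, whose volume is $w(\sigma)$. So the left-hand side is the volume of the set $\cU(\sigma,\sigma')$ of vectors in this box for which the run returns $\sigma'$. By symmetry, it suffices to show that $\cU(\sigma,\sigma')\subseteq\cU(\sigma',\sigma)$.

Take $u\in\cU(\sigma,\sigma')$ and let $F$ be the final chain. Each $f\in G_i\setminus H$ is of one of three kinds.
\begin{enumerate}
\item $f\in F$. All variables of $f$ carry the same transposition $t$, so $\sigma'=t\circ\sigma$ on $\partial f$. By SYM-1 we have $\psi_f(\sigma')=\psi_f(\sigma)\ge u_f$, and $f$ is $t$-critical for $\sigma'$ just as it is for $\sigma$.
\item $f$ touches $F$. It does so in exactly one slot, holding a variable $y$, and it is not $t_y$-critical for $\sigma$. This says that $\psi_f(\sigma')\ge u_f$. Applying $t_y$ to $\sigma'(y)$ restores $\sigma$ on $\partial f$, and $\psi_f(\sigma)\ge u_f$. So $f$ is not $t_y$-critical for $\sigma'$ either.
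\item $f$ has no variable in $V(F)$. Then $\psi_f(\sigma')=\psi_f(\sigma)\ge u_f$.
\end{enumerate}
Thus $u$ lies in the box of $\sigma'$. The run from $\sigma'$ with target $\sigma|_{V(H)}$ and thresholds $u$ starts with the same permutations $t_x$. By (1) and (2), it sees the same critical factors at every stage, and whether a factor is closing does not depend on the spins. It therefore builds the same chain $F$. Each $t_y$ is its own inverse, so the run returns $\sigma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:accuracy}]
Let $H^-=H\setminus\{a_i\}$, and let $\mu_{H^-}$ be the distribution on $\cA^{V(H)}$ proportional to $w_{H^-}$. All distributions below are defined because $Z_m>0$. Consider two experiments.
\begin{itemize}
\item \emph{Forward:} draw $\sigma$ from $\mu_{i-1}$, and run \switch\ with a target drawn from $\mu_H$ to obtain $\sigma'$.
\item \emph{Backward:} draw $\sigma'$ from $\mu_i$, and run \switch\ with a target drawn from $\mu_{H^-}$ to obtain $\sigma$.
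\end{itemize}
We have $w_{G_{i-1}}=w_{H^-}\,w$ and $w_{G_i}=w_H\,w$. So the probabilities that the experiments succeed and produce a given pair $(\sigma,\sigma')$ are proportional, respectively, to
\[
w_{H^-}(\sigma)\,w_H(\sigma')\cdot w(\sigma)Q(\sigma,\sigma')\qquad\text{and}\qquad w_{H^-}(\sigma)\,w_H(\sigma')\cdot w(\sigma')Q(\sigma',\sigma).
\]
These are equal by Lemma~\ref{lem:balance}. Hence, conditional on success, $\sigma'$ has the same law $\lambda$ in both experiments.

Let $K_i$ be the transition kernel of step $i$ of \sampler, with failure as an absorbing state. Conditioning on an event moves a distribution by at most the probability of its complement. By \eqref{eq:fail}, the forward experiment thus gives $\tv{\mu_{i-1}K_i-\lambda}\le\mu_{i-1}(p_i)$, and the backward one gives $\tv{\mu_i-\lambda}\le\mu_i(p_i)$. Therefore
\[
\tv{\mu_{i-1}K_i-\mu_i}\le\mu_{i-1}(p_i)+\mu_i(p_i).
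\]
This bound is trivial if one of the experiments never succeeds. Since $\sigma_0$ has law $\mu_0$ and kernels do not increase total variation distance, the errors of the steps add up. Replacing the failure state by a fixed configuration does not increase the distance either.
\end{proof}

\section{Disagreement propagation -- Proof of Proposition~\ref{prop:witness}}\label{sec:propagation}

We extend $\PP_j$ to include the thresholds. Call $\sigma$ \emph{balanced} if each spin occurs on $n/q\pm n^{2/3}$ variables. By Hoeffding's inequality, a uniform $\sigma$ is unbalanced with probability at most $2q\exp(-2n^{1/3})$. If $\sigma$ is balanced, a random tuple shows each pattern of $\cA^k$ with probability $q^{-k}(1+O(n^{-1/3}))$. Hence $\phi(\sigma)=1+O(n^{-1/3})$ by SYM-2.

For $c\in\{1,2\}$ and $0\le\ell\le N-2$, let $\cW_i(N,\ell,c)$ be the event that $G_i$ contains a chain $f_1=a_i,f_2,\dots,f_N$ such that
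\begin{itemize}
\item it has at most six jumps and exactly $c$ closing factors;
\item the $\ell$ factors $f_{N-\ell},\dots,f_{N-1}$ are fresh, and for some transpositions $t,t'$ an initial segment of them is $t$-critical and the rest are $t'$-critical.
\end{itemize}

\begin{lemma}\label{lem:count}
Assume \CA. If $j\ge i-1$ or $\ell=0$, then, uniformly in $i,j,N,\ell$,
\[
\PP_j[\cW_i(N,\ell,c),\ \sigma\text{ balanced}]=O\big(N^{17}\,n^{-c}\,(dk)^{N-\ell}\,e^{-\delta\ell}\big).
\]
\end{lemma}

\begin{proof}
We take a union bound over descriptions of the chain.

\emph{The number of descriptions.} There are $O(N^9)$ ways to choose the positions of the jumps and closing factors, the initial segment, and $t,t'$. We then specify the factors in order. For a fresh factor with no jump, we choose its index, its entry slot, its entry variable and its other variables, in at most
\[
m\cdot k\cdot(k-1)\cdot n^{k-1}=d(k-1)\,n^k
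\]
ways. The same bound holds for a fresh $f_1$, because $d(k-1)\ge1$. At a jump the entry variable has at most $kN$ choices, which multiplies the bound by $O(N)$. In a closing factor, some non-entry slot repeats one of at most $kN$ variables, which multiplies the bound by $O(N/n)$. So the number of descriptions is
\begin{equation}\label{eq:descriptions}
O\big(N^{17}n^{-c}\big)\cdot\big(d(k-1)\,n^k\big)^N .
\end{equation}

\emph{The probability of one description.} Given a balanced $\sigma$, the factors and their thresholds are independent. A factor $f$ has its prescribed tuple, and is critical if this is required, with probability at most $(1+\gamma)n^{-k}g_f(\eta)$. Here $\gamma=O(n^{-1/3})$, the pattern $\eta$ is that of $\sigma$ on the prescribed tuple, and
\[
g_f(\eta)=\begin{cases}
\E\big(\psi(\eta)-\psi(\eta^{s,t})\big)_+&\text{if $f$ must be $t$-critical, with entry slot $s$,}\\
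\E\,\psi(\eta)&\text{if $f$ is any other planted factor,}\\
1&\text{if $f$ is null.}
\end{cases}
\]
For the first case, note that the factors required to be critical lie in $G_{i-1}$, so they are planted. The density $\psi(\eta)/\phi(\sigma)$ is then multiplied by the probability $(1-\psi(\eta^{s,t})/\psi(\eta))_+$ of being critical.

Now drop the balance requirement and average $\prod_f g_f$ over uniform $\sigma\in\cA^V$. Bound $g_f$ by $q^k$ for each closing factor. Treat the fresh factors from last to first, each time averaging over the $k-1$ spins that the factor introduces. These spins occur in no earlier factor. By \eqref{eq:averages}, each of the $\ell$ critical factors contributes at most $\cR$, and every other fresh factor contributes $1$. So a description has probability at most
\begin{equation}\label{eq:probability}
q^{2k}\,\big((1+\gamma)n^{-k}\big)^N\,\cR^{\ell}.
\end{equation}

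Multiply \eqref{eq:descriptions} by \eqref{eq:probability}. For large $n$ we have $(1+\gamma)d(k-1)\le dk$, and \CA\ gives $(1+\gamma)d(k-1)\cR\le(1+\gamma)(1-\delta)\le e^{-\delta}$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:witness}]
Let $\cG$ be the event that $\cW_i(N,0,2)$ holds for no $i\le m$ and no $N\le3L+2$. It depends only on $G$. Under $\PP_0$ the factor graph is null, so Lemma~\ref{lem:count} and the bound $(dk)^L\le n^{1/4}$ give
\[
1-\PP[\cG]\le o(1)+m\cdot O\big(L^{18}\,n^{-2}\,(dk)^{3L}\big)=o(1).
\]

Suppose that $\cG$ holds and that step $i$ has a witness whose two paths contain $\ell$ factors in total. The witness is a chain of $N=|H_i|+\ell+1$ factors, and by H1 it has at most six jumps. There are two cases.
\begin{itemize}
\item $H_i$ has no closing factor. By H2, $N=\ell+2\ge L+2$. So $\cW_i(\ell+2,\ell,1)$ holds and $\ell\ge L$.
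\item $H_i$ has a closing factor. Then $\cW_i(N,\ell,2)$ holds, and $\cG$ forces $N\ge3L+3$. Since $|H_i|\le2L+2$, we again have $\ell\ge L$.
\end{itemize}
We apply Lemma~\ref{lem:count} and sum over $\ell\ge L$ and, in the second case, over the value of $|H_i|$. For $j\ge i-1$ this gives
\[
\E_j[\Ind_\cG\,p_i]\le2q\exp(-2n^{1/3})+\sum_{\ell\ge L}O\big(\ell^{17}e^{-\delta\ell}\big)\left(\frac1n+\frac{L\,(dk)^{2L}}{n^2}\right).
\]
Since $(dk)^{2L}\le\sqrt n$ and $L=\Theta(\log n)$, the right-hand side is $O(L^{17}e^{-\delta L}/n)$.
\end{proof}

\end{document}
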